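# A short proof of Ulam stability for finite-dimensional C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** McKenney and Vignati proved that an ε-\*-homomorphism, not assumed linear or continuous, from a finite-dimensional C\*-algebra into any C\*-algebra lies within $K\varepsilon^{1/2}$ of a \*-homomorphism, where $K$ is an absolute constant. We give an elementary, self-contained proof by induction on the dimension. The inductive step uses one Haar average and one polar decomposition. The proof gives the bound $K\varepsilon$, which is of optimal order.

## 1. Introduction

A map $\phi\colon F\to A$ between C\*-algebras is an **ε-\*-homomorphism** if, for all contractions $x,y\in F$ and all scalars $|\lambda|\le1$, we have $\|\phi(x)\|\le 1+\varepsilon$ and each of

$$
\phi(x+y)-\phi(x)-\phi(y),\qquad \phi(\lambda x)-\lambda\phi(x),\qquad \phi(xy)-\phi(x)\phi(y),\qquad \phi(x^*)-\phi(x)^*
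$$

has norm at most $\varepsilon$. We write $\|\phi-\psi\|=\sup_{\|x\|\le1}\|\phi(x)-\psi(x)\|$. Neither $A$ nor the maps are assumed unital.

**Theorem.** There are absolute constants $K\ge1$ and $\delta\in(0,1)$ with the following property. Let $F$ be a finite-dimensional C\*-algebra, $A$ any C\*-algebra, and $\phi\colon F\to A$ an ε-\*-homomorphism with $0<\varepsilon<\delta$. Then there is a \*-homomorphism $\psi\colon F\to A$ with

$$\|\phi-\psi\|\le K\varepsilon .$$

Since $K\varepsilon<K\varepsilon^{1/2}$, this contains the main theorem of McKenney and Vignati [MV, Theorem 1.7]. The order $\varepsilon$ cannot be improved. For $\varepsilon\le\frac12$, the ε-\*-homomorphism $x\mapsto(1-\varepsilon)x$ of $\mathbb C$ is at distance at least $\varepsilon$ from both \*-homomorphisms $\mathbb C\to\mathbb C$.

### Previous results and proofs

Johnson [J] treated linear approximately multiplicative maps. For nonlinear maps, Farah proved the bound $K\varepsilon$ when $A$ is also finite-dimensional ([F1, Theorem 5.1]; see also [F2, §17.2]).

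McKenney and Vignati [MV] allowed arbitrary $A$ and obtained $K\varepsilon^{1/2}$. They correct $\phi$ on the unitary group of $F$ by an infinite iteration in the style of Kazhdan [Ka], and unitarize the limit. They then apply Pettis's theorem, the Peter–Weyl theorem and Farah's theorem. Finally, they return to $A$ by Christensen's near-inclusion theorem [C].

Alekseev, Farah and Thom [AFT, §3] recently showed that a homomorphism of unitary groups close to $\phi$ yields a \*-homomorphism close to $\phi$. Combined with a Kazhdan-type stability theorem for compact groups, this is the most direct route to the qualitative theorem that I know from the literature. It still has two substantial stages. One must first produce an exact group representation. One must then extend it linearly, which [AFT] do using one-parameter groups, an analysis of the abelian case and the Lie–Trotter formula.

Roydor [R] proved stability for all nuclear domains when the target is a von Neumann algebra. His proof uses expanders, Johnson's theorem, and the stability of cones over finite-dimensional algebras from [AFT].

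### What is new

The proof below needs neither stage of the group-theoretic route. It rests on two observations.

1. Exact \*-homomorphisms on smaller subalgebras of $F$ give, by an explicit formula, an exact \*-homomorphism $\pi\colon F\to M_2(A)$ that is roughly conjugate to $\phi$.
2. Averaging the conjugating element once reduces any sufficiently small error to $K\varepsilon$, where $K$ does not depend on the initial error.

So errors do not accumulate in an induction on $\dim F$. The map $\psi$ is a conjugate of $\pi$, and is therefore automatically linear and multiplicative.

We use only basic C\*-algebra theory (functional calculus and the decomposition of $F$ into matrix algebras) and Haar measure on the unitary group of $F$. No stability or perturbation theorem is quoted. There is no infinite iteration, Lie theory, automatic continuity or Peter–Weyl theory. The main contribution is this proof; the improvement of the bound in [MV] from $\varepsilon^{1/2}$ to $\varepsilon$ is a by-product.

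Two ideas are borrowed. Alternating enlargement with error reduction is the strategy of Kitaev's structure theorem for approximate C\*-algebras [Ki, §2]. There the maps are linear, and the error is reduced by a cohomological argument modelled on Johnson's. Averaging an approximate intertwiner and taking its polar part is the classical way to conjugate two nearby representations. We use the fact that this still works when only one of the two maps is exact.

## 2. Notation and three elementary facts

The symbol $O(t)$ denotes a term of norm at most $Ct$, where $C$ is an **absolute** constant. In particular, $C$ is independent of $F$, $A$, $\phi$, $\varepsilon$, and the parameter $\eta$ below. Every product that we estimate has a bounded number of factors, each with norm bounded by an absolute constant. Thus $O$-terms pass through these products, and through averages.

Let $G$ be the unitary group of $F$, with Haar probability measure $du$. Let $\phi\colon F\to A$ be an ε-\*-homomorphism, where $\varepsilon>0$ is smaller than a suitable absolute constant.

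**(a) There is a projection $q\in A$ with $q=\phi(1)+O(\varepsilon)$.**

The real part $a$ of $\phi(1)$ satisfies $a=\phi(1)+O(\varepsilon)$ and $a^2=a+O(\varepsilon)$. Its spectrum therefore lies within $O(\varepsilon)$ of $\{0,1\}$. Take $q=1_{(1/2,\infty)}(a)\in A$.

**(b) There is a Borel map $f\colon G\to qAq$ with finite range such that $f(u)=\phi(u)+O(\varepsilon)$ for all $u\in G$.**

Partition $G$ into finitely many nonempty Borel sets $E_j$ of diameter at most $\varepsilon$. Choose $u_j\in E_j$ and put $f=q\phi(u_j)q$ on $E_j$. By (a), this value is $\phi(u_j)+O(\varepsilon)$. Each $u\in E_j$ has the form $u_j+\varepsilon z$ with $\|z\|\le1$, so

$$\phi(u)=\phi(u_j)+\varepsilon\phi(z)+O(\varepsilon)=f(u)+O(\varepsilon).$$

**(c) If $\psi\colon F\to A$ is linear and $\psi(u)=\phi(u)+O(\varepsilon)$ for all $u\in G$, then $\|\phi-\psi\|=O(\varepsilon)$.**

Since $F$ is finite-dimensional, a contraction $x\in F$ can be written as $w|x|$ with $w\in G$. It is then the mean of the two unitaries $u_\pm=w\big(|x|\pm i\sqrt{1-|x|^2}\big)$. Hence

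$$\phi(x)=\tfrac12\phi(u_+)+\tfrac12\phi(u_-)+O(\varepsilon)=\psi(x)+O(\varepsilon).$$

## 3. Error reduction

**Lemma.** There are absolute constants $\eta\in(0,1)$ and $K\ge1$ with the following property. Let $F$ be finite-dimensional and let $\phi\colon F\to A$ be an ε-\*-homomorphism with $0<\varepsilon\le\eta$. Suppose that a \*-homomorphism $\pi\colon F\to M_2(A)$ and a row $R\in M_{1,2}(A)$ satisfy

$$
\|RR^*-\phi(1)\|\le\eta,\qquad \|R^*\phi(u)R-\pi(u)\|\le\eta\quad(u\in G). \tag{1}
$$

Then there is a \*-homomorphism $\psi\colon F\to A$ with $\|\phi-\psi\|\le K\varepsilon$.

*Proof.* We regard $\eta$ as a small parameter, to be fixed in Step 2. Take $q$ and $f$ from (a) and (b). Note that $\|R\|^2\le3$ by (1).

**Step 1: average.** Put

$$T=\int_G f(u)\,R\,\pi(u^*)\,du\ \in M_{1,2}(A).$$

The integrand is bounded and Borel, with values in a finite-dimensional subspace, so this is an ordinary Lebesgue integral. Clearly $qT=T=T\pi(1)$.

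By (b), $f(v)f(u)=f(vu)+O(\varepsilon)$. Invariance of Haar measure gives, for all $v\in G$,

$$
f(v)T=\int_G f(vu)\,R\,\pi(u^*)\,du+O(\varepsilon)=T\pi(v)+O(\varepsilon). \tag{2}
$$

The error here is $O(\varepsilon)$ rather than $O(\eta)$, which is the point of averaging.

By (1), the integrand defining $T$ equals

$$\phi(u)RR^*\phi(u^*)R+O(\eta)=\phi(u)\phi(1)\phi(u^*)R+O(\eta)=qR+O(\eta).$$

So $T=qR+O(\eta)$. Using (1) again, now with $u=1$, we get

$$
TT^*=q+O(\eta),\qquad T^*T=\pi(1)+O(\eta). \tag{3}
$$

**Step 2: take the polar part.** Let $h=(TT^*)^{1/2}\in qAq$. Functional calculus and (3) give $\|h-q\|\le\|h^2-q\|=O(\eta)$. For small $\eta$ we therefore have $\|h-q\|\le\frac12$, so $h$ has an inverse $h^{-1}$ in $qAq$ of norm at most $2$. (If $q=0$, read $h^{-1}=0$.) Put

$$W=h^{-1}T=T+O(\eta).$$

Then $WW^*=q$, so $W^*W$ is a projection. Since $W\pi(1)=W$, the difference $\pi(1)-W^*W$ is also a projection. By (3), its norm is $O(\eta)$.

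Fix the absolute constant $\eta$ small enough for the preceding requirements, and so that this norm is less than $1$. Then $W^*W=\pi(1)$, and consequently

$$\psi(x)=W\pi(x)W^*$$

defines a \*-homomorphism $F\to A$.

**Step 3: estimate the distance.** Fix $v\in G$. Multiplying (2) on the right by $T^*$ gives

$$
f(v)h^2=T\pi(v)T^*+O(\varepsilon). \tag{4}
$$

Apply (4) to $v^*$ and take adjoints. Since $f(v^*)^*=f(v)+O(\varepsilon)$, we also have $h^2f(v)=T\pi(v)T^*+O(\varepsilon)$. Hence the commutator $c=hf(v)-f(v)h\in qAq$ satisfies

$$hc+ch=h^2f(v)-f(v)h^2=O(\varepsilon).$$

Now $2c=(hc+ch)+(q-h)c+c(q-h)$ and $\|q-h\|\le\frac12$. Thus $2\|c\|\le\|hc+ch\|+\|c\|$, and so $c=O(\varepsilon)$. By (4),

$$
\begin{aligned}
\psi(v)=h^{-1}T\pi(v)T^*h^{-1}&=h^{-1}f(v)h+O(\varepsilon)\\
&=f(v)-h^{-1}c+O(\varepsilon)=\phi(v)+O(\varepsilon).
\end{aligned}
$$

Fact (c) gives $\|\phi-\psi\|\le K\varepsilon$ for an absolute constant $K\ge1$. ∎

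## 4. Proof of the Theorem

Take $\eta$ and $K$ from the Lemma, and let $\varepsilon\le\eta$. Approximate homogeneity with $\lambda=0$ gives $\|\phi(0)\|\le\varepsilon$, which settles $F=0$. If $F=\mathbb C$, then by (a) the \*-homomorphism $\lambda\mapsto\lambda q$ is within $O(\varepsilon)$ of $\phi$. Increase $K$, once and for all, to cover this case, and set

$$\delta=\frac{\eta}{2K+14}.$$

Fix $0<\varepsilon<\delta$. We prove the Theorem with these constants by induction on $\dim F$.

Let $\dim F>1$. The restriction of $\phi$ to a proper C\*-subalgebra of $F$ is an ε-\*-homomorphism with the same $\varepsilon$. By induction, it is within $K\varepsilon$ of a \*-homomorphism into $A$. We use this to construct contractions $r_1,r_2\in F$ and a \*-homomorphism $\pi\colon F\to M_2(A)$ such that

$$
r_1r_1^*+r_2r_2^*=1,\qquad \|\pi(u)_{ij}-\phi(r_i^*ur_j)\|\le K\varepsilon\quad(u\in G;\ i,j=1,2). \tag{5}
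$$

**Case 1: $F=F_1\oplus F_2$ with both summands nonzero.** Let $r_i$ be the unit of $F_i$, and let $\psi_i\colon F_i\to A$ be given by induction. Put

$$\pi(x)=\begin{pmatrix}\psi_1(r_1x)&0\\0&\psi_2(r_2x)\end{pmatrix}.$$

Then (5) holds. For $i\ne j$, this is because $r_i^*ur_j=0$ and $\|\phi(0)\|\le\varepsilon$.

**Case 2: $F=M_n(\mathbb C)$ with $n\ge2$.** In terms of the standard matrix units, let $r_1=1-e_{nn}$ and $r_2=e_{n1}$. Then $r_1r_1^*+r_2r_2^*=1$. Since $r_j=r_jr_1$, every element $r_i^*xr_j$ lies in the corner $r_1Fr_1\cong M_{n-1}(\mathbb C)$. Let $\psi_0\colon r_1Fr_1\to A$ be given by induction, and put

$$\pi(x)=\big[\psi_0(r_i^*xr_j)\big]_{i,j=1}^2 .$$

This map is linear and preserves adjoints. It is multiplicative because $\sum_k(r_i^*xr_k)(r_k^*yr_j)=r_i^*xyr_j$. Again (5) holds.

**Conclusion.** In either case, let $R=\big(\phi(r_1),\ \phi(r_2)\big)$. The defining inequalities for $\phi$, together with $1+\varepsilon\le2$, give

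$$
\|RR^*-\phi(1)\|\le7\varepsilon,\qquad \|\phi(r_i)^*\phi(u)\phi(r_j)-\phi(r_i^*ur_j)\|\le7\varepsilon .
$$

The norm of a $2\times2$ matrix over $A$ is at most twice the largest norm of an entry. So (5) gives

$$\|R^*\phi(u)R-\pi(u)\|\le2(K+7)\varepsilon<\eta\qquad(u\in G).$$

Thus (1) holds, and the Lemma yields a \*-homomorphism $\psi\colon F\to A$ with $\|\phi-\psi\|\le K\varepsilon$. The constant $K$ is the same as in the induction hypothesis, so the induction is complete. ∎

## References

These are cited for credit and comparison. The proof uses no result from them.

[AFT] V. Alekseev, I. Farah and A. Thom, Ulam stability for classes of nuclear C\*-algebras, arXiv:2606.03757 (2026).

[C] E. Christensen, Near inclusions of C\*-algebras, Acta Math. 144 (1980), 249–265.

[F1] I. Farah, All automorphisms of the Calkin algebra are inner, Ann. of Math. 173 (2011), 619–661.

[F2] I. Farah, Combinatorial Set Theory of C\*-algebras, Springer Monographs in Mathematics, Springer, 2019.

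[J] B. E. Johnson, Approximately multiplicative maps between Banach algebras, J. London Math. Soc. (2) 37 (1988), 294–316.

[Ka] D. Kazhdan, On ε-representations, Israel J. Math. 43 (1982), 315–323.

[Ki] A. Kitaev, Almost-idempotent quantum channels and approximate C\*-algebras, arXiv:2405.02434 (2024).

[MV] P. McKenney and A. Vignati, Ulam stability for some classes of C\*-algebras, Proc. Roy. Soc. Edinburgh Sect. A 149 (2019), 45–59; arXiv:1601.05445.

[R] J. Roydor, Ulam stability characterizes nuclearity for C\*-algebras, arXiv:2612.17058 (2026).
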